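# EXTENDED SUPERGRAVITY AS SELF-DUALITY OF A CHIRAL GAUGE CONNECTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the full equations of motion of pure four-dimensional supergravity with $N\le4$ are equivalent to self-duality constraints on one complex gauge connection in superspace. The gauge algebra is $osp(N|2)$, or a contraction or deformation of it, and its odd gauge field is the chiral half of the supervielbein. For $N=1,2,3$, with zero or negative cosmological constant, the constraints are those of self-dual super Yang-Mills theory. Supergravity then solves all the equations of an action quadratic in the field strength. For $N=4$ the corresponding $SU(2)$ action excludes even the Schwarzschild spin connection. A twisted self-duality constraint is nevertheless equivalent to $N=4$ supergravity, ungauged or gauged, and the twist becomes the dilaton-axion field. For $N\ge5$ the Yang-Mills constraints are incompatible with supergravity.

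## 1 Introduction

A four-dimensional metric is Einstein exactly when one chiral half of its spin connection has self-dual curvature [1]. This fact underlies the descriptions of general relativity by a complex $SU(2)$ connection alone [2].

Kaul [3] used it to obtain gravity from the complex $SU(2)$ Yang-Mills action, with the metric varied independently. The metric equation sets the stress tensor to zero, and self-dual fields solve it. He also showed that $N=1$ and $N=2$ Poincaré supergravity solve the corresponding supersymmetric theories, and announced an extension to $N=4$. These solutions rest on an ansatz for the torsion, so the implication runs in one direction only. The supersymmetric ones have no cosmological term.

Several related constructions are known. The chiral spin connection, gravitini and vector field of $N=1,2$ supergravity combine into an $OSp(N|2)$ connection, which has been used in canonical, BF and MacDowell-Mansouri formulations [4]. A chiral Lagrangian is available for $N=3$ [5]. The group $OSp(N|2)$ also appears in self-dual supergravity [6], where half of the Weyl curvature is set to zero. Bergshoeff and de Roo [7] found that a Lorentz connection with torsion belongs to a Yang-Mills multiplet in ten-dimensional supergravity. Conformal superspace is built by imposing constraints of Yang-Mills form on the whole superconformal connection [8].

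Here we take the chiral connection of [4] into superspace and ask exactly when it is self-dual. No restriction is placed on the Weyl curvature. The results are as follows.

1. For $N=2,3$, self-duality is *equivalent* to the equations of pure supergravity, ungauged or with $SO(N)$ gauged. Only the dimension-zero torsion is assumed. The same holds for $N=1$ with one further torsion constraint.
2. For $N\le3$ these configurations solve every equation of the quadratic action. This extends [3] to $N=3$ and to a negative cosmological constant.
3. For $N=4$ the complex $SU(2)$ action has no bosonic solution whose gauge field is the Schwarzschild spin connection. The announced extension therefore fails in its variational form.
4. A twisted self-duality constraint is *equivalent* to pure $N=4$ supergravity, including its gauging with two independent couplings.
5. For $N\ge5$ generic supergravity solutions admit no connection of this kind, whatever duality relation is chosen.

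To our knowledge, the equivalences and the obstructions are new. The superspace descriptions of supergravity and of super Yang-Mills theory are taken from the literature and are stated where they are used.

Section 2 sets up the gauge theory. Section 3 treats $N=1,2,3$ and Section 4 treats $N\ge4$. Section 5 contains concluding remarks.

## 2 Complex OSp(N|2) gauge theory as a theory of supergravity

Latin indices run from $1$ to $N$, and an index described as fixed is not summed. Spinor indices are lowered by $v_\alpha=\epsilon_{\alpha\beta}v^\beta$. We write $\chi\cdot\nabla=\chi^\gamma\nabla_\gamma$ and $W\cdot M=W^{\alpha\beta}M_{\alpha\beta}$. Complex conjugation preserves the order of factors, so no factors of $i$ appear. For $N=4$ we put $({*Y})_{ij}=\frac12\epsilon_{ijkl}Y_{kl}$, which gives $*^2=1$. All statements are local.

### 2.1 Gauge algebra and soldering

The gauge algebra $\mathfrak g$ has even generators $M_{\alpha\beta}=M_{\beta\alpha}$, $Z_{ij}=-Z_{ji}$ and odd generators $Q_{\alpha i}$. The even generators act on each index by

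$$[M_{\alpha\beta},v_\gamma]=\epsilon_{\gamma\alpha}v_\beta+\epsilon_{\gamma\beta}v_\alpha,\qquad
[Z_{ij},v_k]=m(\delta_{ik}v_j-\delta_{jk}v_i)+m'\epsilon_{ijkl}v_l, \tag{1}$$

and

$$\{Q_{\alpha i},Q_{\beta j}\}=m\,\delta_{ij}M_{\alpha\beta}+\epsilon_{\alpha\beta}Z_{ij}. \tag{2}$$

The constants $m,m'$ are real, and $m'=0$ unless $N=4$. In the Jacobi identity for three $Q$'s, the terms in $m$ cancel between $M$ and $Z$. Those in $m'$ cancel because $\epsilon_{\alpha\beta}v_\gamma+\text{cyclic}=0$.

For $m\neq0$ and $m'=0$ this algebra is $osp(N|2)$. For $N=4$ it is generically $D(2,1;\alpha)$, with couplings $m\pm m'$ for the two $su(2)$ factors spanned by $Z$. For $m=m'=0$ the generators $Q,Z$ span an ideal, and the quotient is the complex $su(2)$ of [3].

Take a real superspace of dimension $(4|4N)$ with a supervielbein, a Lorentz connection, and a real connection $A^{ij}$ for the generators $Z_{ij}$. On the principal bundle these data amount to a frame of vector fields

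$$\nabla_{\alpha i},\quad\bar\nabla_{\dot\alpha i},\quad\nabla_{\alpha\dot\alpha},\quad M_{\alpha\beta},\quad\bar M_{\dot\alpha\dot\beta},\quad Z_{ij}.$$

The last three are vertical and act as in (1), with $\bar M$ acting on dotted indices. We call the components of a vector field in this frame its $\nabla$, $\bar\nabla$, vector, $M$, $\bar M$ and $Z$ components.

Let $\psi$, $\omega$, $A$ be the one-forms dual to $\nabla_{\alpha i}$, $M$, $Z$. The gauge connection is

$$\mathcal A=\omega^{\alpha\beta}M_{\alpha\beta}+\psi^{\alpha i}Q_{\alpha i}+\tfrac12A^{ij}Z_{ij}. \tag{3}$$

Thus $\mathcal A$ keeps the $M$, $\nabla$ and $Z$ components of a vector field and renames $\nabla_{\alpha i}$ as $Q_{\alpha i}$. On frame fields its curvature is

$$\mathcal F(V,V')=[\mathcal AV,\mathcal AV'\}-\mathcal A[V,V'\}. \tag{4}$$

We call $\mathcal A$ *soldered* if the dimension-zero torsion is the flat one. This means that $\{\nabla_{\alpha i},\nabla_{\beta j}\}$ has no vector component, and that the vector component of $\{\nabla_{\alpha i},\bar\nabla_{\dot\beta j}\}$ is $\delta_{ij}\nabla_{\alpha\dot\beta}$. The condition supplies a superconformal structure, which plays the part of the background metric in [3]. It does not restrict $\omega$. All connections below are soldered.

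### 2.2 Self-duality constraints

The constraints of super Yang-Mills theory [9] are

$$\mathcal F(\nabla_{\alpha i},\nabla_{\beta j})=\epsilon_{\alpha\beta}\tilde\Phi_{ij},\qquad
\mathcal F(\nabla_{\alpha i},\bar\nabla_{\dot\beta j})=0,\qquad
\mathcal F(\bar\nabla_{\dot\alpha i},\bar\nabla_{\dot\beta j})=\epsilon_{\dot\alpha\dot\beta}\Phi_{ij}. \tag{5}$$

Since the gauge algebra is complex, $\tilde\Phi$ need not be conjugate to $\Phi$. To (5) we add

$$\begin{aligned}
N=1:&\qquad \mathcal F(\nabla_\alpha,\nabla_{\beta\dot\beta})=0,\\
N=2,3:&\qquad \tilde\Phi_{ij}=0,\\
N=4:&\qquad \tilde\Phi_{ij}=z\,({*\Phi})_{ij}\quad\text{for some scalar superfield } z,\ |z|<1 .
\end{aligned} \tag{6}$$

The first two lines are the usual supersymmetric self-duality conditions [10]. We call the third *twisted self-duality*. Nothing else is assumed about $z$.

By (4), equations (5) constrain the $M$, $\nabla$ and $Z$ components of the spinorial anticommutators. Their conjugates constrain the $\bar M$ and $\bar\nabla$ components. Together they are equivalent to

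$$\{\nabla_{\alpha i},\nabla_{\beta j}\}=m\delta_{ij}M_{\alpha\beta}+\epsilon_{\alpha\beta}X_{ij},\qquad
\{\nabla_{\alpha i},\bar\nabla_{\dot\beta j}\}=\delta_{ij}\nabla_{\alpha\dot\beta}. \tag{7}$$

Here $X_{ij}=-X_{ji}$ has no vector component, and

$$\tilde\Phi=Z-\mathcal AX,\qquad \Phi=-\mathcal A\bar X .$$

Denote the $M$ and $\nabla$ part of $\bar X$ by

$$Y_{ij}=W_{ij}\cdot M+\Lambda_{ijk}\cdot\nabla_k. \tag{8}$$

For $N\ge2$, condition (6) reads $\mathcal AX=Z+z\,{*\mathcal A\bar X}$, with $z=0$ when $N=2,3$. Its $M$ and $\nabla$ part is $z\,{*Y}$. Its $Z$ part is $X^Z=Z+z\,{*\bar X^Z}$, which we solve together with its conjugate. Hence (6) is equivalent to

$$X=X^Z+z\,{*Y}+\bar Y,\qquad X^Z=a\,(Z+z\,{*Z}),\qquad a=\frac1{1-z\bar z}. \tag{9}$$

For $N\ge2$ the algebra (7) determines all the other brackets. The Jacobi identity for $\nabla_{\alpha i},\nabla_{\beta j},\bar\nabla_{\dot\gamma k}$ gives, for any fixed $j\neq i$,

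$$[\nabla_{\alpha i},\nabla_{\beta\dot\gamma}]=\epsilon_{\alpha\beta}U_{\dot\gamma i},\qquad U_{\dot\gamma i}=[X_{ij},\bar\nabla_{\dot\gamma j}], \tag{10}$$

and also

$$[X_{ij},\bar\nabla_{\dot\gamma k}]=0\qquad(k\neq i,j). \tag{11}$$

Writing $\nabla_{\alpha\dot\alpha}$ as an anticommutator, we then obtain, for any fixed $i$,

$$[\nabla_{\alpha\dot\alpha},\nabla_{\beta\dot\beta}]=\epsilon_{\alpha\beta}\{\bar\nabla_{\dot\alpha i},U_{\dot\beta i}\}+\epsilon_{\dot\alpha\dot\beta}\{\nabla_{\alpha i},\bar U_{\beta i}\}. \tag{12}$$

### 2.3 Equations of supergravity

Let $\equiv$ denote equality up to $M$ and $\bar M$ components. We use the following known description of pure supergravity, given in [11] for $N=2,3$ and in [12] for $N=4$. Its superspace has a frame $D_{\alpha i},\bar D_{\dot\alpha i},D_{\alpha\dot\alpha}$ with

$$\begin{aligned}
\{D_{\alpha i},D_{\beta j}\}&\equiv\epsilon_{\alpha\beta}\left(a^{1/2}(Z+z\,{*Z})_{ij}+\bar\Lambda'_{ijk}\cdot\bar D_k\right)+q_{\alpha i}D_{\beta j}+q_{\beta j}D_{\alpha i},\\
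\{D_{\alpha i},\bar D_{\dot\beta j}\}&\equiv\delta_{ij}D_{\alpha\dot\beta}-q_{\alpha i}\bar D_{\dot\beta j}-\bar q_{\dot\beta j}D_{\alpha i}.
\end{aligned} \tag{13}$$

The Bianchi identities, solved with these constraints, give the supersymmetry transformations and the equations of motion of the theory.

The superfield $\Lambda'$ contains the spin-$\frac12$ fields. For $N=2,3$ one has $z=q=0$, and $m$ is the $SO(N)$ gauge coupling. For $N=4$, $z$ is the coordinate on $SU(1,1)/U(1)$ and $q$ is the spinor part of the composite $U(1)$ connection. The vectors are then taken in the $SO(4)$ duality frame, with gauge couplings $m\pm m'$. A compact account of the ungauged $N=4$ geometry is Section 2 of [13].

The other torsion constraints imposed in these references add nothing. The condition $T_{\alpha b}{}^c=0$ follows from (13) by the Jacobi identity used for (10). The condition $T_{ab}{}^c=0$ only selects the vector part of the Lorentz connection, and we regard frames differing in that part as equivalent. We shall also see that (13) leaves no auxiliary superfield at dimension one.

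We need two Jacobi identities that are insensitive to Lorentz terms. Suppose that

$$\{\nabla_{\alpha i},\nabla_{\beta j}\}\equiv\epsilon_{\alpha\beta}\left(X^Z_{ij}+\bar\Lambda_{ijk}\cdot\bar\nabla_k+t_{ijk}\cdot\nabla_k\right),\qquad
\{\nabla_{\alpha i},\bar\nabla_{\dot\beta j}\}\equiv\delta_{ij}\nabla_{\alpha\dot\beta}, \tag{14}$$

with $X^Z$ as in (9) and $t$ arbitrary. The vector component of the identity for $\nabla_{\alpha i},\nabla_{\beta j},\nabla_{\gamma k}$ is

$$\epsilon_{\alpha\beta}\bar\Lambda^{\dot\gamma}_{ijk}\nabla_{\gamma\dot\gamma}+\text{cyclic}=0 .$$

Taking $\alpha=\beta=1$ and $\gamma=2$ shows that $\Lambda_{ijk}$ is cyclically symmetric. Hence $\Lambda_{ijk}$ is totally antisymmetric.

The $Z$ component of the identity for $\bar\nabla_{\dot\alpha i},\bar\nabla_{\dot\beta j},\nabla_{\gamma k}$ gives

$$\nabla_{\gamma k}\bar X^Z_{ij}=-\Lambda_{\gamma\,ijl}\,X^Z_{lk}\qquad(k\neq i,j), \tag{15}$$

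where the derivative acts on the coefficients of the generators $Z$.

## 3 N = 1, 2 and 3 supersymmetric gauge theories

### 3.1 N = 1 supergravity as the self-dual solution

For $N=1$ we have $X=0$ in (7). The Jacobi identity still gives $[\nabla_\alpha,\nabla_{\beta\dot\gamma}]=\epsilon_{\alpha\beta}U_{\dot\gamma}$, but the formula for $U$ in (10) needs two distinct indices. In this case alone we assume that $U$ has no vector component, which is the constraint $T_{\alpha b}{}^c=0$.

Self-duality says $\mathcal AU=0$, so

$$U_{\dot\gamma}=n_{\dot\gamma}{}^{\dot\delta}\bar\nabla_{\dot\delta}+\bar W_{\dot\gamma}\cdot\bar M .$$

The identity for $\nabla_\alpha,\nabla_\beta,\nabla_{\gamma\dot\gamma}$ reads

$$m(\epsilon_{\gamma\alpha}\nabla_{\beta\dot\gamma}+\epsilon_{\gamma\beta}\nabla_{\alpha\dot\gamma})=\epsilon_{\beta\gamma}\{\nabla_\alpha,U_{\dot\gamma}\}+\epsilon_{\alpha\gamma}\{\nabla_\beta,U_{\dot\gamma}\}.$$

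It gives $\{\nabla_\alpha,U_{\dot\gamma}\}=-m\nabla_{\alpha\dot\gamma}$, and hence $n_{\dot\gamma}{}^{\dot\delta}=-m\delta_{\dot\gamma}^{\dot\delta}$. Therefore

$$\{\nabla_\alpha,\nabla_\beta\}=mM_{\alpha\beta},\qquad
\{\nabla_\alpha,\bar\nabla_{\dot\beta}\}=\nabla_{\alpha\dot\beta},\qquad
[\nabla_\alpha,\nabla_{\beta\dot\gamma}]=\epsilon_{\alpha\beta}\left(-m\bar\nabla_{\dot\gamma}+\bar W_{\dot\gamma}\cdot\bar M\right). \tag{16}$$

This is the algebra of old minimal superspace with $G_{\alpha\dot\alpha}=0$ and $R$ constant. Those two conditions are the superfield equations of $N=1$ supergravity with a cosmological term [14]. Conversely, (16) satisfies (5) and (6) by inspection.

**Thus for $N=1$, with $T_{\alpha b}{}^c=0$, self-duality is equivalent to the equations of supergravity.**

### 3.2 N = 2 and N = 3 supergravity as the self-dual solution

With $z=0$, equations (7) and (9) imply (13) with $D=\nabla$. Every self-dual connection is therefore a solution of supergravity.

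For the converse we start from (13), which is (14) with $z=t=0$, and must determine the Lorentz terms. We do this in two steps, in the manner of Dragon's theorem [15]. Both steps will be used again for $N=4$.

*First step.* This step uses only (14). Let $v,w$ be nonzero orthogonal vectors in $\mathbb R^N$, and put $\nabla_\alpha=v^i\nabla_{\alpha i}$ and $\bar\nabla_{\dot\gamma}=w^i\bar\nabla_{\dot\gamma i}$. By (14), the brackets

$$B_{\alpha\beta}=\{\nabla_\alpha,\nabla_\beta\},\qquad C_{\alpha\dot\gamma}=\{\nabla_\alpha,\bar\nabla_{\dot\gamma}\}$$

have only Lorentz components. They obey

$$[B_{\alpha\beta},\bar\nabla_{\dot\gamma}]+[C_{\alpha\dot\gamma},\nabla_\beta]+[C_{\beta\dot\gamma},\nabla_\alpha]=0. \tag{17}$$

The $\bar\nabla$ component of (17) says that the $\bar M$ part of $B$ vanishes. This holds for every $v$, so the $\bar M$ part of $\{\nabla_{\alpha i},\nabla_{\beta j}\}$ is antisymmetric in $ij$. It therefore has the form $\epsilon_{\alpha\beta}\bar W_{ij}\cdot\bar M$, which defines $W$.

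Write the $M$ part of $C_{\alpha\dot\gamma}$ as $c_{\alpha\dot\gamma}\cdot M$. The $\nabla$ component of (17) gives

$$c_{\alpha\dot\gamma,\beta\delta}=-c_{\beta\dot\gamma,\alpha\delta}.$$

A tensor antisymmetric in $\alpha\beta$ and symmetric in $\beta\delta$ vanishes, so $c=0$. Conjugation, with $v$ and $w$ exchanged, removes the $\bar M$ part of $C$ as well.

A bilinear form vanishing on all orthogonal pairs is proportional to $\delta_{ij}$. The Lorentz term in $\{\nabla_{\alpha i},\bar\nabla_{\dot\beta j}\}$ can thus be absorbed into $\nabla_{\alpha\dot\beta}$. The second equation of (7) now holds exactly.

*Second step.* Define $Y$ and $X$ by (8) and (9). Then

$$\{\nabla_{\alpha i},\nabla_{\beta j}\}=m\delta_{ij}M_{\alpha\beta}+\epsilon_{\alpha\beta}X_{ij}+r_{\alpha i,\beta j}, \tag{18}$$

where $r$ has only $M$ components. For fixed $i\neq j$,

$$[\nabla_{\gamma i},\,X_{ij}-Z_{ij}]\quad\text{has no }\nabla\text{ component}. \tag{19}$$

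Indeed $X-Z=\bar Y$ is built from $\bar M$ and $\bar\nabla$, and $\{\nabla,\bar\nabla\}$ is a pure vector by the first step.

Take the $\nabla$ component of the Jacobi identity for $\nabla_{\alpha i},\nabla_{\beta j},\nabla_{\gamma i}$, with $i\neq j$ fixed. The terms $m\delta M+\epsilon Z$ cancel because $\mathfrak g$ is a Lie superalgebra. The terms $X-Z$ drop out by (19). What remains is

$$r_{\alpha i,\beta j;\gamma}{}^{\delta}\,\nabla_{\delta i}+r_{\gamma i,\beta j;\alpha}{}^{\delta}\,\nabla_{\delta i}+r_{\alpha i,\gamma i;\beta}{}^{\delta}\,\nabla_{\delta j}=0, \tag{20}$$

where the indices after the semicolon are the Lie algebra indices of $r$.

The coefficient of $\nabla_{\delta j}$ gives $r_{\alpha i,\gamma i}=0$. The coefficient of $\nabla_{\delta i}$ makes $r_{\alpha i,\beta j;\gamma\delta}$ antisymmetric in $\alpha\gamma$. As it is symmetric in $\gamma\delta$, it vanishes too. Hence $r=0$, and we have recovered (7) and (9).

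**Thus for $N=2,3$, self-dual soldered connections are in one-to-one correspondence with solutions of pure supergravity with gauge coupling $m$.**

No auxiliary field survives. For $N=2$ total antisymmetry gives $\Lambda=0$. For $N=3$ write $\Lambda_{ijk}=\epsilon_{ijk}\chi$. The $\nabla$ component of the conjugate of (11) gives

$$\nabla_{\gamma k}\chi^\delta=\epsilon_{kij}W_{ij\,\gamma}{}^\delta .$$

The $\bar\nabla$ component of the identity for three $\nabla$'s makes $\nabla_{\gamma k}\bar\Lambda_{ijl}$ antisymmetric in four internal indices, so $\bar\nabla\chi=0$. By (10) and (12), all components of dimension at most one are then fixed by $\chi$, $W$ and $m$.

It is instructive to see the spacetime equations for $N=2$. Equation (10) gives

$$U_{\dot\gamma1}=-m\bar\nabla_{\dot\gamma1}+2\bar W_{12\,\dot\gamma}{}^{\dot\delta}\bar\nabla_{\dot\delta2}-(\bar\nabla_{\dot\gamma2}\bar W_{12})\cdot\bar M .$$

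Let $\epsilon_{\alpha\beta}\mathcal F^-_{\dot\alpha\dot\beta}$ be the anti-self-dual part of $\mathcal F(\nabla_{\alpha\dot\alpha},\nabla_{\beta\dot\beta})$. From (4) and (12),

$$\mathcal F^-_{\dot\alpha\dot\beta}=2\,\bar W_{12\,\dot\alpha\dot\beta}\,\Phi_{12},\qquad \Phi_{12}=-(Z_{12}+W_{12}\cdot M). \tag{21}$$

This is the generalized self-duality equation of [3], now valued in $\mathfrak g$. Its $Z$ part identifies $W$ with the Maxwell field strength. Its $Q$ part is the gravitino equation. Its $M$ part is the trace-free Einstein equation with the Maxwell stress tensor as source. The term $-m\bar\nabla$ in $U$ contributes the anti-de Sitter curvature, proportional to $m^2$, to (12).

### 3.3 Equations of motion of the quadratic action

Consider the super Yang-Mills action in a conformal supergravity background, with the Weyl multiplet varied as well as the gauge multiplet.

For $m=0$ we use complex $SU(2)$, and the gauge field is the projection $\omega$ of $\mathcal A$. For $m\neq0$ we use $osp(N|2)$ with its invariant form. In that case $m$ can be scaled out of (1) and (2), so it labels solutions and does not enter the action. The conditions (5) and (6) do not depend on the Lorentz connection used to describe the background.

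For $N=1$, define the gaugini by

$$\mathcal F(\bar\nabla_{\dot\alpha},\nabla_{\beta\dot\beta})=\epsilon_{\dot\alpha\dot\beta}\lambda_\beta,\qquad \mathcal F(\nabla_\alpha,\nabla_{\beta\dot\beta})=\epsilon_{\alpha\beta}\tilde\lambda_{\dot\beta}.$$

We use two standard facts [8, 9, 16], stated with superconformal and gauge covariant derivatives.

(a) The equations of the gauge multiplet are $\bar\nabla^{\dot\alpha}\tilde\lambda_{\dot\alpha}=0$ for $N=1$ and $\bar\nabla^{\dot\alpha}_{(i}\bar\nabla_{\dot\alpha j)}\tilde\Phi_{12}=0$ for $N=2$. A Bianchi identity equates each expression to its untilded counterpart. For $N=3$ the equations follow from (5) alone.

(b) The variations with respect to the Weyl multiplet are the components of the supercurrent. For $N=1,2,3$ respectively, this is

$$\mathrm{tr}\,\lambda_\alpha\tilde\lambda_{\dot\alpha},\qquad \mathrm{tr}\,\Phi_{12}\tilde\Phi_{12},\qquad \mathrm{tr}\left(\Phi_{ik}\tilde\Phi_{jk}-\tfrac13\delta_{ij}\Phi_{kl}\tilde\Phi_{kl}\right).$$

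Every expression in (a) and (b) is linear in the tilded superfield, and so vanishes when (6) holds. The vanishing of the supercurrent for self-dual fields in flat superspace was noted in [10].

**Thus every solution of pure $N=1,2,3$ supergravity, ungauged or gauged, solves all the equations of the quadratic action.** The cases $N=1,2$ with $m=0$ are the supergravity solutions of [3].

## 4 N = 4 supersymmetric gauge theory

### 4.1 Equations of motion

The coupling of $N=4$ Yang-Mills theory to conformal supergravity is known [17]. For complex $SU(2)$ its bosonic Lagrangian has the form

$$\begin{aligned}
e^{-1}\mathcal L={}&c\,(\tau\,F^+\!\cdot F^+-\bar\tau\,F^-\!\cdot F^-)-\tfrac12\mathcal D_\mu\phi_I\cdot\mathcal D^\mu\phi_I+\mu^{IJ}\phi_I\cdot\phi_J\\
&+g^{-1}(T^I+\bar T^I)^{\mu\nu}\,\phi_I\cdot F_{\mu\nu}+g\,E^{IJK}\phi_I\cdot[\phi_J,\phi_K]+c'g^2[\phi_I,\phi_J]\cdot[\phi_I,\phi_J].
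\end{aligned} \tag{22}$$

Here $I,J,K=1,\dots,6$, the dot is the bilinear product on $\mathbb C^3$, and $c,c'$ are nonzero constants. The fields $\tau$, $T$, $E$ belong to the Weyl multiplet, and $g^{-2}\propto\mathrm{Im}\,\tau$. The derivative $\mathcal D_\mu$ does not contain $\tau$. The matrix $\mu^{IJ}$ is a symmetric traceless auxiliary field plus a function of the other Weyl multiplet fields.

Varying the auxiliary field gives $\phi_I\cdot\phi_J\propto\delta_{IJ}$. The left side is a $6\times6$ matrix of rank at most three, so

$$\phi_I\cdot\phi_J=0 .$$

An isotropic subspace of $\mathbb C^3$ has dimension at most one. The $\phi_I$ are therefore proportional to each other and commute.

Varying $T$ and $\bar T$ now gives $\phi_I\cdot F_{\mu\nu}=0$. Every term of (22) containing both $\phi$ and $\tau$ then drops out of the variations with respect to $\tau$ and $\bar\tau$. These reduce to

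$$F^+\!\cdot F^+=F^-\!\cdot F^-=0. \tag{23}$$

In particular the four-form $\mathrm{tr}\,F\wedge F$ vanishes pointwise. For the chiral spin connection of the Schwarzschild metric this form is a nonzero multiple of the Kretschmann scalar times the volume form.

**Thus the Schwarzschild spin connection is not part of any bosonic solution of the $N=4$ action**, although the Schwarzschild metric solves ungauged $N=4$ supergravity.

Untwisted self-duality is also too strong. Put $z=0$ and $m'=0$. Equation (15) becomes $\Lambda_{ijl}Z_{lk}=0$ for $k\neq i,j$, and with four indices available this forces $\Lambda=0$. Equation (11) then gives $W=0$. By (10) and (12) all structure functions are constant, and we are left with flat or anti-de Sitter superspace.

### 4.2 N = 4 supergravity as the twisted self-dual solution

We now allow $z$ to vary. Consider first any frame obeying (14), and write

$$\Lambda_{ijk}=\epsilon_{ijkl}\chi_l,\qquad K=\ln a,\qquad K_{\alpha i}=\nabla_{\alpha i}K .$$

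For $(i,j,k)=(1,2,3)$, equation (15) reads

$$(\nabla_{\gamma3}a)\,Z_{12}+\nabla_{\gamma3}(a\bar z)\,Z_{34}=-a\,\chi_{\gamma3}\,(z\,Z_{12}+Z_{34}).$$

The other choices of indices are even permutations of this one. Hence

$$K_{\alpha i}=-z\,\chi_{\alpha i},\qquad \chi_{\alpha i}=-a\,\nabla_{\alpha i}\bar z. \tag{24}$$

The $\nabla$ part of $z\,{*Y}$ can therefore be written as

$$z\,({*\Lambda})_{ijk}\cdot\nabla_k=z\,(\chi_j\cdot\nabla_i-\chi_i\cdot\nabla_j)=K_i\cdot\nabla_j-K_j\cdot\nabla_i, \tag{25}$$

where $*$ acts on $ij$.

This torsion can be removed by a rescaling combined with a shift of the Lorentz connection, analogous to the shift in [7]. Define

$$D_{\alpha i}=e^{-K/4}\left(\nabla_{\alpha i}+\tfrac12K^\beta_iM_{\alpha\beta}\right). \tag{26}$$

From (1) and the identity $K_\alpha\nabla_\beta-K_\beta\nabla_\alpha=\epsilon_{\alpha\beta}K\cdot\nabla$ we find

$$K^\delta_i\,[M_{\alpha\delta},\nabla_{\beta j}]=K_{\alpha i}\nabla_{\beta j}-2\epsilon_{\alpha\beta}\,K_i\cdot\nabla_j .$$

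It follows that

$$\begin{aligned}
e^{K/2}\{D_{\alpha i},D_{\beta j}\}&\equiv\{\nabla_{\alpha i},\nabla_{\beta j}\}-\epsilon_{\alpha\beta}(K_i\cdot\nabla_j-K_j\cdot\nabla_i)+\tfrac14(K_{\alpha i}\nabla_{\beta j}+K_{\beta j}\nabla_{\alpha i}),\\
e^{K/2}\{D_{\alpha i},\bar D_{\dot\beta j}\}&\equiv\{\nabla_{\alpha i},\bar\nabla_{\dot\beta j}\}-\tfrac14(K_{\alpha i}\bar\nabla_{\dot\beta j}+\bar K_{\dot\beta j}\nabla_{\alpha i}).
\end{aligned} \tag{27}$$

In the first line, the coefficient $\frac14$ is $\frac12$ from the shift minus $\frac14$ from the rescaling.

*Twisted self-duality implies supergravity.* Suppose that (7) and (9) hold. By (25), the $\nabla$ part of $X$ cancels the second term in the first line of (27). Also $e^{-K/2}a=a^{1/2}$. We obtain exactly (13), with

$$q_{\alpha i}=\tfrac14D_{\alpha i}K,\qquad \Lambda'=e^{-K/4}\Lambda,\qquad D_{\alpha\dot\alpha}\equiv e^{-K/2}\nabla_{\alpha\dot\alpha}.$$

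*Supergravity implies twisted self-duality.* Suppose that (13) holds. The $Z$ component of the Jacobi identity for three $D$'s is

$$\epsilon_{\alpha\beta}\,(D_{\gamma k}-2q_{\gamma k})\left[a^{1/2}(Z+z\,{*Z})_{ij}\right]+\text{cyclic}=0 .$$

As in Section 2.3, the coefficient of $\epsilon_{\alpha\beta}$ is totally antisymmetric in $ijk$. It thus vanishes for $k=i$. Since $Z_{ij}$ and $({*Z})_{ij}$ are independent for $i\neq j$,

$$q_{\alpha i}=\tfrac14D_{\alpha i}K,\qquad D_{\alpha i}z=0. \tag{28}$$

Define $\nabla_{\alpha i}$ by inverting (26). By (27) and (28), this frame obeys (14) with

$$t_{ijk}\cdot\nabla_k=K_i\cdot\nabla_j-K_j\cdot\nabla_i .$$

Equations (24) and (25) apply, and show that $t=z\,{*\Lambda}$. The first step of Section 3.2 then gives the second equation of (7) and defines $W$. We arrive at (18), with $X$ given by (9).

It remains to check (19). From (9) and its conjugate,

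$$X-Z=z\,{*\bar X}+a^{-1}\bar Y. \tag{29}$$

The bracket of $\nabla_{\gamma i}$ with $a^{-1}\bar Y_{ij}$ has no $\nabla$ component, as before.

In the other term, $\nabla z=0$ by (28). Moreover $({*\bar X})_{ij}=\pm\bar X_{kl}$, where $k,l$ are the two indices different from $i,j$. Since $i\neq k,l$, the Jacobi identity gives

$$0=[\nabla_{\gamma i},\{\bar\nabla_{\dot\alpha k},\bar\nabla_{\dot\beta l}\}]=[\nabla_{\gamma i},\ \epsilon_{\dot\alpha\dot\beta}\bar X_{kl}+\bar r_{\dot\alpha k,\dot\beta l}].$$

The bracket with $\bar r$ has only $\bar M$ components, so the same is true of the bracket with $\bar X_{kl}$. This proves (19).

The second step of Section 3.2 now gives $r=0$. Hence (7) and (9) hold.

**Thus twisted self-dual soldered connections are in one-to-one correspondence, through (26), with solutions of pure $N=4$ supergravity with gauge couplings $m\pm m'$. The twist $z$ is the dilaton-axion superfield.**

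Again no auxiliary field survives. Equation (24), with $\bar\nabla\bar z=0$, gives

$$\bar\nabla_{\dot\beta j}(a^{-1}\chi_{\alpha i})=-\delta_{ij}\nabla_{\alpha\dot\beta}\bar z .$$

The $\nabla$ component of the conjugate of (11) gives

$$\nabla_{\gamma k}\chi^\delta_l=2({*W})_{kl\,\gamma}{}^\delta-a\,(m'+\bar zm)\,\delta_{kl}\delta^\delta_\gamma-z\,\chi_{\gamma k}\chi^\delta_l. \tag{30}$$

By (10) and (12), every component of dimension at most one is fixed by $z$, its first derivatives and $W$. The middle term of (30) is the shift of the spin-$\frac12$ transformation law produced by the gauging.

### 4.3 N ≥ 5

Finally, let $N\ge5$ and assume only the Yang-Mills constraints (5). Then (7) and (11) hold with $X$ otherwise arbitrary. Write the $\nabla$ part of $X_{ij}$ as $t_{ijl}\cdot\nabla_l$.

The vector component of (11) gives $t_{ijk}=0$ for $k\neq i,j$. Now take $i,j,k,l$ distinct and consider the component of (11) along $\nabla_{\delta l}$. The only remaining contribution comes from $\bar\Lambda_{ijn}^{\dot\delta}\{\bar\nabla_{\dot\delta n},\bar\nabla_{\dot\gamma k}\}$, and so

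$$\sum_n\bar\Lambda_{\dot\gamma\,ijn}\,\Lambda^\delta_{nkl}=0\qquad(i,j,k,l\text{ distinct}). \tag{31}$$

The tensor $\Lambda$ is the $\nabla$ part of $\{\bar\nabla,\bar\nabla\}$. It depends only on the superconformal structure, not on the connection. In supergravity it is totally antisymmetric, and its lowest components are spin-$\frac12$ fields [11, 13].

For $N\le4$ equation (31) is empty. For $N\ge5$ it contains the term $\bar\Lambda_{125}\Lambda_{534}$, and it fails in every frame once the spin-$\frac12$ fields take independent values at a point.

**Thus a generic solution of $N\ge5$ supergravity admits no soldered connection obeying the Yang-Mills constraints.**

## 5 Concluding remarks

The equations of pure supergravity with $N\le4$ are self-duality equations for the chiral connection (3), and $N=4$ is the largest value for which this is possible. For $N\ge2$ the torsion follows from self-duality and soldering, with no ansatz for the spin connection. The gaugings enter only through the structure constants of $\mathfrak g$. For $N=4$ they include the anti-de Sitter $SO(4)$ theory and the theory with positive cosmological constant of Gates and Zwiebach [12].

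The $N=4$ case also gives a dilaton and an axion that obey only their own field equations. This differs from the bosonic dilaton-axion solution of [3], which carries an extra constraint on the three-form $H$. In the conformal gauge where the dilaton vanishes, that constraint makes $\nabla_\alpha H_{\beta\mu\nu}$ symmetric in $\alpha\beta$. As this tensor is antisymmetric in $\beta\mu$, it vanishes, and the axion there does not propagate.

The results have three limitations. First, the equivalences concern soldered connections, and the quadratic action has other solutions that are not supergravity. Second, we have not given an action for twisted self-duality, and Section 4.1 shows that the usual one fails. Third, matter couplings are not covered, nor is the Freedman-Schwarz gauging, which uses a different duality frame.
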